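# Recovering a matrix potential on a stationary spacetime by energy estimates alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filippas, Oksanen and Sarkkinen proved that the source-to-solution map of a wave system on a stationary spacetime determines a time-dependent matrix potential, provided that a magnetic X-ray transform is injective. We give a short proof without Gaussian beams or microlocal analysis. Its main step is an energy estimate whose multiplier is null on one geodesic and timelike everywhere else.

## 1. The theorem

Let $(\mathcal M,g)$ be a globally hyperbolic spacetime of dimension $1+n$ and signature $(-,+,\dots,+)$. Fix a compact set $K\subset\mathcal M$ and a smooth $\mathbb C^{N\times N}$-valued one-form $A$, not necessarily unitary. For a smooth matrix potential $Q$ supported in $K$, put
$$P_Qv=\Box v+2g^{\alpha\beta}A_\alpha\partial_\beta v+Qv,\qquad \Box=-\operatorname{div}\nabla .$$
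Let $G_Qf$ be the solution of $P_Qv=f$ supported in the causal future of $\operatorname{supp}f$. The source-to-solution map is
$$\mathcal R_Qf=(G_Qf)|_{\mathcal M\setminus K},\qquad f\in C_c^\infty(\mathcal M\setminus K;\mathbb C^N).$$
Along any curve $\gamma$, define the parallel transport $W$ by $\dot W=A(\dot\gamma)W$, $W(0)=\mathrm{Id}$. For an affinely parametrized null geodesic $\gamma:[0,\ell]\to\mathcal M$, the light ray transform is
$$L_\gamma Q=\int_0^\ell W(s)^{-1}Q(\gamma(s))W(s)\,ds .$$

The spacetime is *stationary* if it has a complete timelike Killing field $T$, which we take future-directed. Flowing a spacelike Cauchy surface $\Sigma$ along $T$ gives the standard form [FIO, §2.1]
$$\mathcal M=\mathbb R\times\Sigma,\qquad T=\partial_t,\qquad g=c^2\bigl(-(dt+\omega)^2+g_\Sigma\bigr).$$
Here the function $c>0$, the one-form $\omega$ and the Riemannian metric $g_\Sigma$ live on $\Sigma$. The *magnetic geodesics* of $(g_\Sigma,\omega)$ are the unit-speed curves $x(\sigma)$ whose lifts
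$$\gamma_\tau(\sigma)=(\tau+\theta(\sigma),x(\sigma)),\qquad \theta(\sigma)=\sigma-\int_0^\sigma\omega(\dot x),\qquad \tau\in\mathbb R, \tag{1}$$
are null geodesics up to parametrization [OPS, §2].

Let $M\subset\Sigma$ be a compact domain with smooth boundary. If $A$ is independent of $t$, then the transport $W$ along $\gamma_\tau$ is independent of $\tau$. For a magnetic geodesic $x:[0,\sigma_0]\to M$ with endpoints on $\partial M$, set
$$I_AF(x)=\int_0^{\sigma_0}W(\sigma)^{-1}F(x(\sigma))W(\sigma)\,d\sigma .$$

**Theorem 1.** *Suppose that $\mathcal M$ is stationary, $A$ is independent of $t$, and $K\subset\mathbb R\times\operatorname{Int}M$. If $I_A$ is injective on $C_c^\infty(\operatorname{Int}M;\mathbb C^{N\times N})$, then $\mathcal R_{Q_1}=\mathcal R_{Q_2}$ implies $Q_1=Q_2$.*

This is the main theorem of Filippas, Oksanen and Sarkkinen [FOS, Theorem 1.4]. They also assume that $\partial M$ is strictly magnetic convex and that the magnetic flow is nontrapping. We need neither assumption.

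### Previous proofs

The only proof I know is that of [FOS]. It first recovers $L_\gamma Q$ using high-order Gaussian beams, following [FO]. This requires Fermi coordinates, a complex phase governed by a matrix Riccati equation, a doubly indexed hierarchy of amplitude equations, and a remainder estimate. It then inverts the light ray transform through transport equations on the sphere bundle.

For scalar equations on product spacetimes, Feizmohammadi, Ilmavirta, Kian and Oksanen [FIKO] need only leading-order beams. They still use Fermi coordinates and the Riccati equation, together with beams for the adjoint equation and remainder estimates below the energy level. The reductions in [SY] and [OSSU] are microlocal.

### What is new

The new part is the recovery of $L_\gamma Q$, in two steps.

1. One application of Gronwall's inequality shows that an *exact scalar* wave with wave-packet data follows a given null geodesic (Lemma 2). No phase is constructed along the geodesic, so conjugate points play no role.
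2. Multiplying this wave by a function of time alone solves the *system* up to a small error in energy (Lemma 3). Applying this twice gives an explicit formula, (7), for $L_\gamma Q$.

The only PDE results quoted are well-posedness and the ordinary energy inequality. Section 6, which is not needed for Theorem 1, shows that the method also gives the reduction theorem of [FOS] for all globally hyperbolic spacetimes.

The existence of waves concentrating on null geodesics is classical; see [Sb] for the Gaussian beam proof. Our proof of Lemma 2 is related in spirit to two other works. Jerrard [J] uses weighted energies to confine nonlinear waves near timelike minimal surfaces. Geroch and Weatherall [GW] derive the optical limit from conservation of stress-energy. The moment argument in Section 5 is that of [FIO, §3], with a matrix weight inserted.

## 2. Notation and standard facts

Let $t$ be a smooth temporal function whose level sets are spacelike Cauchy surfaces. In the stationary case it is the coordinate above; in general it exists by [BS].

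Fix a future-directed null geodesic $\gamma:[0,\ell]\to\mathcal M$. Let $\Sigma_s$ be the level set of $t$ through $\gamma(s)$, and let $\nu$ be its future unit normal. We work on the slab $S=\bigcup_{0\le s\le\ell}\Sigma_s$. The label $s$ is a smooth function on $S$, so we regard functions of $s$ as functions on $S$. Since $\gamma$ is transverse to the slices, we can complete $s$ to coordinates $(s,y)$ on a tube around $\gamma$, with $\gamma(s)=(s,0)$. Any such coordinates will do.

Tensors are measured with an auxiliary Riemannian metric, and $\|\cdot\|_s$ is the norm of $L^2(\Sigma_s)$. We use two textbook facts about systems $P=\Box+(\text{smooth lower-order terms})$; see [BGP, Chapter 3 and Appendix A.5] and [BW].

* **Well-posedness.** Smooth compactly supported sources and Cauchy data give a unique smooth solution. It is supported in the union of the causal future and past of their supports, and this set meets $S$ in a compact set.
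* **Energy inequality.** For smooth $v$ supported in a fixed compact subset of $S$,
$$\sup_s\|(v,\nabla v)\|_s\le C\bigl(\|(v,\nabla v)\|_0+\|Pv\|_{L^2(S)}\bigr). \tag{2}$$
The same holds with time reversed.

Our waves depend on a large parameter $k$. By the first fact, their supports in $S$ will lie in a compact set independent of $k$. All pointwise bounds are understood on that set, and all constants are independent of $k$. We write
$$v\approx w\quad\text{if}\quad \sup_s\|v-w\|_s=O(1/k).$$

## 3. Scalar waves that follow a null geodesic

**Lemma 1 (the multiplier).** *There is a smooth future-directed vector field $X$ on $S$, equal to $\dot\gamma$ on $\gamma$ and timelike off $\gamma$, such that $r=\sqrt{-g(X,X)}$ is comparable to $|y|$ near $\gamma$, and*
$$\nabla X=O(r),\qquad X(r^2)=O(r^2). \tag{3}$$

In particular, every smooth tensor that vanishes on $\gamma$ is $O(r)$.

*Proof.* On the tube, let $X_0=\partial_s-y^j\,\Gamma^\alpha_{j0}(s,0)\,\partial_\alpha$, where the $\Gamma$ are the Christoffel symbols and the index $0$ refers to $s$. Then $X_0=\dot\gamma$ on $\gamma$. Also $\nabla X_0=0$ on $\gamma$: in the $y$-directions by construction, and in the $s$-direction because $\gamma$ is a geodesic. Since $\dot\gamma$ is null, on a thin tube we have
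$$|g(X_0,X_0)|\le C|y|^2,\qquad g(X_0,\nu)\le-1/C .$$
Put $X=X_0+\lambda|y|^2\nu$. For a large constant $\lambda$, this field is future-directed and
$$-g(X,X)=-g(X_0,X_0)-2\lambda|y|^2g(X_0,\nu)+\lambda^2|y|^4\asymp|y|^2 .$$
Extend it to $S$ as $\chi X+(1-\chi)\nu$, where the cutoff $0\le\chi\le1$ is supported in the thin tube and equals $1$ near $\gamma$. The result is timelike off $\gamma$, because the future cone is convex.

The tensor $\nabla X$ vanishes on $\gamma$, which gives the first bound in (3). The second follows from $X=\partial_s+O(|y|)$, $\partial_s(r^2)=O(|y|^2)$ and $\partial_y(r^2)=O(|y|)$. ∎

**Lemma 2 (concentration).** *For large $k$ there are smooth functions $u=u_k$ and $p=p_k$ on $S$, supported in a fixed compact set, such that*
$$\Box u=0,\qquad u\approx0,\qquad \nabla u\approx pX,\qquad rp\approx0. \tag{4}$$
*On $\Sigma_\ell$, the function $p$ is supported in $\{|y|\le1/k\}$ and $\int|p|^2\,dy=1$.*

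*Proof.* Let $u$ be any real solution of $\Box u=0$ supported in a fixed compact subset of $S$. Since $X$ is transverse to the slices, there is a unique decomposition
$$\nabla u=pX+Y,\qquad Y\text{ tangent to the slices}.$$
The slices are spacelike, so $g(Y,Y)\asymp|Y|^2$. We shall control
$$e=r^2p^2+g(Y,Y)+u^2$$
by means of the usual energy current with multiplier $X$,
$$J=\bigl(g(\nabla u,\nabla u)+u^2\bigr)X-2(Xu)\nabla u .$$

*The flux.* We have
$$Xu=-r^2p+g(X,Y),\qquad g(\nabla u,\nabla u)=-r^2p^2+2p\,g(X,Y)+g(Y,Y).$$
Substitution gives $J=eX-2(Xu)Y$. The flux of $J$ through $\Sigma_s$ is therefore
$$E(s)=\int_{\Sigma_s}e\,|g(X,\nu)| .$$

*The divergence.* Since $\Box u=0$ and the Hessian terms cancel,
$$\operatorname{div}J=\bigl(g(\nabla u,\nabla u)+u^2\bigr)\operatorname{div}X+2u\,Xu-2g(\nabla_{\nabla u}X,\nabla u).$$
Insert $\nabla u=pX+Y$ and use $-2g(\nabla_XX,X)=X(r^2)$:
$$\begin{aligned}\operatorname{div}J={}&p^2\bigl[X(r^2)-r^2\operatorname{div}X\bigr]\\&+2p\bigl[g(X,Y)\operatorname{div}X-g(\nabla_XX,Y)-g(\nabla_YX,X)-r^2u\bigr]+O(|Y|^2+u^2).\end{aligned}$$
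By (3), the first bracket is $O(r^2)$ and the second is $O(r|Y|+r|u|)$. Hence $|\operatorname{div}J|\le Ce$. The divergence theorem gives $E(s)\le E(\ell)+C\int_s^\ell E$, and Gronwall's inequality gives
$$\sup_s\|(u,rp,Y)\|_s\le C\,\|(u,rp,Y)\|_\ell . \tag{5}$$
Taking real and imaginary parts extends (5) to complex solutions.

*The data.* Since $\nu u=p\,g(X,\nu)$, prescribing Cauchy data on $\Sigma_\ell$ amounts to prescribing $u$ and $p$ there. Let $\eta_j$ be the value of $g(X,\partial_{y^j})$ at $\gamma(\ell)$. Choose $\psi\in C_c^\infty(\{|y|<1\})$ with $\int|\psi|^2dy=1$, and solve $\Box u=0$ with
$$p=k^{n/2}\psi(ky)\exp(ik^2\eta\cdot y),\qquad u=\frac{p}{ik^2}\qquad\text{on }\Sigma_\ell .$$
On $\Sigma_\ell$ these functions are supported in $\{|y|\le 1/k\}$, and
$$g(Y,\partial_{y^j})=\partial_{y^j}u-p\,g(X,\partial_{y^j})=\bigl(\eta_j-g(X,\partial_{y^j})\bigr)p+O(k^{n/2-1})=O(k^{n/2-1}).$$
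Thus on $\Sigma_\ell$ each of $u$, $rp$ and $Y$ is $O(k^{n/2-1})$ and is supported in a set of volume $O(k^{-n})$. The right side of (5) is therefore $O(1/k)$, which proves (4). ∎

## 4. Recovering the light ray transform

Fix $u$ and $p$ from Lemma 2. They do not depend on $A$ or $Q$. Since $rp\approx0$, smooth functions $h_1,h_2$ independent of $k$ satisfy
$$h_1=h_2\text{ on }\gamma\quad\Longrightarrow\quad h_1p\approx h_2p. \tag{6}$$

**Lemma 3 (transport).** *Let $h\in C^\infty(S;\mathbb C^N)$ be independent of $k$. Let $v=v_k$ be smooth and supported in a fixed compact subset of $S$, with zero Cauchy data on $\Sigma_0$. Suppose that $\|P_Qv-hp\|_{L^2(S)}=O(1/k)$. Then $v\approx0$, and for every smooth vector field $Z$,*
$$Zv\approx g(X,Z)\,b\,p,\qquad\text{where}\quad b(s)=-\tfrac12W(s)\int_0^sW(s')^{-1}h(\gamma(s'))\,ds' .$$

*Proof.* The function $b$ solves $\dot b-A(\dot\gamma)b=-\frac12h\circ\gamma$ with $b(0)=0$. The product rule, (4) and (6) give
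$$P_Q(bu)=u\,P_Qb-2\bigl(db(\nabla u)-A(\nabla u)b\bigr)\approx-2\bigl(Xb-A(X)b\bigr)p\approx hp .$$
On $\Sigma_0$ we have $bu=0$ and $\|\nabla(bu)\|_0=\|u\nabla b\|_0=O(1/k)$. Applying (2) to $v-bu$ yields $v\approx bu\approx0$ and $Zv\approx Z(bu)\approx g(X,Z)\,b\,p$. ∎

**Proposition 4.** *Suppose that $\mathcal M$ is stationary, $A$ is independent of $t$, and $\gamma(0),\gamma(\ell)\notin K$. Then $\mathcal R_Q$ determines $L_\gamma Q$.*

*Proof.* Since $T$ is Killing and timelike, $\kappa=g(\dot\gamma,T)$ is a nonzero constant. By (6), $g(X,T)p\approx\kappa p$.

Choose $\varphi\in C_c^\infty(\operatorname{Int}S\setminus K)$ with $\int_0^\ell\varphi(\gamma(s))\,ds=1$. Take its support so close to $\gamma(0)$ that $\varphi\circ\gamma$ is supported in an initial segment of $\gamma$ that misses $K$. For $\xi\in\mathbb C^N$, put
$$h=-2\varphi W\xi,\qquad U=G_0(hp),\qquad f=T(hp)\in C_c^\infty(\mathcal M\setminus K;\mathbb C^N).$$
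Lemma 3 with zero potential gives $TU\approx\kappa\,a\,p$, where
$$a(s)=\Bigl(\int_0^s\varphi\circ\gamma\Bigr)W(s)\xi .$$
Note that $a(s)=W(s)\xi$ whenever $\gamma(s)\in K$.

Because $T$ commutes with $P_0$, we have $G_0f=TU$. So $w=G_Qf-G_0f$ has zero Cauchy data on $\Sigma_0$ and satisfies
$$P_Qw=-Q\,G_0f=-\kappa\,Qa\,p+O_{L^2(S)}(1/k).$$
A second application of Lemma 3 gives $Tw\approx\kappa\,b\,p$, with $b(\ell)=\frac\kappa2W(\ell)(L_\gamma Q)\xi$.

Now pair with $\bar p$ on $\Sigma_\ell$. For large $k$, the support of $p$ in $\Sigma_\ell$ misses $K$. We obtain
$$\boxed{\;\int_{\Sigma_\ell}T(\mathcal R_Qf-\mathcal R_0f)\,\bar p\;dy=\frac{\kappa^2}{2}\,W(\ell)\,(L_\gamma Q)\,\xi+O(1/k).\;} \tag{7}$$
None of $f$, $p$, $\mathcal R_0$, $\kappa$ or $W$ depends on $Q$, and $W(\ell)$ is invertible. Letting $k\to\infty$ and varying $\xi$ determines $L_\gamma Q$. ∎

## 5. Proof of Theorem 1

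Suppose that $\mathcal R_{Q_1}=\mathcal R_{Q_2}$, and put $q=c^2(Q_1-Q_2)$. Let $x:[0,\sigma_0]\to M$ be any magnetic geodesic with endpoints on $\partial M$. Its lifts (1) have endpoints outside $K$.

Along a lift, $g(T,d\gamma_\tau/d\sigma)=-c^2$, whereas $g(T,d\gamma_\tau/ds)$ is constant for an affine parameter $s$. We may therefore take $ds=c^2\,d\sigma$. Parallel transport does not depend on the parametrization, so Proposition 4 gives
$$\int_0^{\sigma_0}W(\sigma)^{-1}\,q\bigl(\tau+\theta(\sigma),x(\sigma)\bigr)\,W(\sigma)\,d\sigma=0\qquad\text{for all }\tau\in\mathbb R. \tag{8}$$

Consider the moments
$$F_m=\int_{\mathbb R}t^m q(t,\cdot)\,dt\in C_c^\infty(\operatorname{Int}M;\mathbb C^{N\times N}).$$
Suppose that $q\neq0$. Since $q$ has compact support, the Weierstrass approximation theorem shows that some $F_m$ is nonzero. Take the least such $m$. The lower moments vanish, so for every real $\theta$,
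$$\int_{\mathbb R}\tau^m q(\tau+\theta,\cdot)\,d\tau=\int_{\mathbb R}(t-\theta)^m q(t,\cdot)\,dt=F_m .$$
Multiplying (8) by $\tau^m$ and integrating in $\tau$ gives $I_AF_m=0$. This contradicts injectivity. Hence $Q_1=Q_2$. ∎

## 6. Complement: the reduction without stationarity

The following is [FOS, Theorem 1.3].

**Theorem 2.** *Let $\mathcal M$ be any globally hyperbolic spacetime and $A$ any smooth matrix-valued one-form. Then $\mathcal R_Q$ determines $L_\gamma Q$ for every null geodesic $\gamma$ with endpoints outside $K$.*

*Proof.* Reversing $\gamma$ only conjugates $L_\gamma Q$ by $W(\ell)$, so assume that $\gamma$ is future-directed. Parallel transport a timelike vector along $\gamma$, obtaining components $T^\alpha(s)$. Let $T$ be a smooth vector field on $\mathcal M$ whose components near $\gamma$ are
$$T^\alpha(s)-y^j\,\Gamma^\alpha_{j\beta}(s,0)\,T^\beta(s).$$
Then $\nabla T=0$ on $\gamma$, and $\kappa=g(\dot\gamma,T)$ is a nonzero constant.

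Repeat the proof of Proposition 4 with this $T$. Only the identity $G_0f=TU$ may fail. It suffices to show that $z=G_0f-TU$ is $O(1/k)$ in $L^2(S)$, which we do by duality.

We have $P_0z=[T,P_0]U$. The second-order part of this commutator is $2(\nabla^\alpha T^\beta)\nabla_\alpha\nabla_\beta$, and its coefficients are $O(r)$. Solve the formal adjoint equation $P_0^*\Phi=z$ on $S$ with zero Cauchy data on $\Sigma_\ell$. By (2) with time reversed, $\|\Phi\|_{H^1(S)}\le C\|z\|_{L^2(S)}$.

Both $z$ and $U$ vanish near $\Sigma_0$, so integration by parts produces no boundary terms. With all norms taken over $S$,
$$\|z\|_{L^2}^2=\bigl([T,P_0]U,\Phi\bigr)_{L^2}\le C\bigl(\|r\nabla U\|_{L^2}+\|U\|_{L^2}\bigr)\|\Phi\|_{H^1}.$$
For the inequality, integrate the second-order term by parts once. Then, in each remaining term that pairs $\nabla U$ with an undifferentiated $\Phi$, move the derivative off $U$.

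Lemma 3 and $rp\approx0$ give $U\approx0$ and $r\nabla U\approx0$. Hence $\|z\|_{L^2(S)}=O(1/k)$, and (7) holds as before. ∎
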